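\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype,mathtools,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2.8em}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\st}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\pnorm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uniqueness of the $p$-Bures--Wasserstein distances]{Uniqueness of the $p$-Bures--Wasserstein distances\\[0.5ex]
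(with a classification of the metric quantum fidelities)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-Bures--Wasserstein distances, $1\le p\le2$, were recently shown to be metrics. We prove a converse: they are the only metrics on quantum states that extend the Hellinger distance, contract under channels, and come from a fidelity that is multiplicative under tensor products. This follows from a classification of the multiplicative monotone fidelities that satisfy the triangle inequality. They are the products $\exp\int\log F_p\,d\kappa(p)$ of the $p$-Bures fidelities $F_p$, where $\kappa$ is a measure on $[1,2]$ with $\int p\,d\kappa\ge\max\supp\kappa$. The triangle inequality on one qubit already forces this form. We also characterize the family by three qualitative axioms, in the spirit of \v Cencov's theorem, and, among matrix geometric means, by a four-point curvature inequality with no monotonicity assumption.
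\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Write $\pp_n$ for the complex positive semidefinite $n\times n$ matrices and $\st_n$ for the \emph{states}, those of trace one. Put $\beta_x:=\diag(x,1-x)\in\st_2$. For $p>0$ and $A,B\in\pp_n$, use the Schatten norm to define
\begin{equation}\label{eq:Fp}
 F_p(A,B):=\pnorm{A^{1/2p}B^{1/2p}}{p}^p,\qquad
 d_p(A,B):=\bigl(\trace A+\trace B-2F_p(A,B)\bigr)^{1/2},
\end{equation}
where $1/2p$ means $1/(2p)$. Then $d_p(A^p,B^p)$ is the \emph{$p$-Bures--Wasserstein distance} of \citet{sra}. On commuting matrices every $d_p$ is the classical Hellinger distance.

Which noncommutative versions of the Hellinger distance are metrics? This question has been studied one formula at a time. The Bures distance $d_1$ and the distance $d_2(A,B)=\pnorm{A^{1/2}-B^{1/2}}{2}$ are metrics, whereas the versions built from the usual matrix geometric mean and from the log-Euclidean mean are not \citep{bgj}. \citet{km} asked about the family \eqref{eq:Fp}. \citet{sra} and \citet{vo} proved that $d_p$ is a metric for $1\le p\le2$, by settling a conjecture of \citet{lvd}. We answer the question for all formulas that respect channels and tensor products.

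A \emph{fidelity} is a family of symmetric functions $F:\st_n\times\st_n\to[0,1]$, $n\ge1$, such that
\begin{enumerate}[label=(F\arabic*)]
\item $F(\Lambda\rho,\Lambda\sigma)\ge F(\rho,\sigma)$ for every channel (completely positive trace-preserving map) $\Lambda$;
\item $F(\rho\otimes\rho',\sigma\otimes\sigma')=F(\rho,\sigma)F(\rho',\sigma')$;
\item $F(\rho,\sigma)=1$ exactly when $\rho=\sigma$, and $F(\beta_1,\beta_{1/2})>0$.
\end{enumerate}
The last condition says that a fair coin and a two-headed coin are not perfectly distinguishable. We assume neither continuity nor a rule for direct sums. Every nonzero finite positive Borel measure $\kappa$ on $[1,2]$ defines a fidelity
\begin{equation}\label{eq:Fkappa}
 F_\kappa(\rho,\sigma):=\exp\int_{[1,2]}\log F_p(\rho,\sigma)\,d\kappa(p).
\end{equation}

\begin{theorem}[Classification of metric fidelities]\label{thm:main}
For a fidelity $F$, the following are equivalent.
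\begin{enumerate}[label=\textup{(\roman*)}]
\item $\arccos F$ and $\sqrt{1-F}$ are metrics on every $\st_n$.
\item $\sqrt{1-F}$ satisfies the triangle inequality on $\st_2$.
\item $F=F_\kappa$ for a nonzero finite positive measure $\kappa$ on $[1,2]$ with
\begin{equation}\label{eq:mass}
 \int p\,d\kappa(p)\ \ge\ \max\supp\kappa .
\end{equation}
\end{enumerate}
The measure $\kappa$ is determined by $F$.
\end{theorem}

The list contains new metrics. For example, $F_1\sqrt{F_2}$ satisfies \eqref{eq:mass} with equality, although $\sqrt{F_2}$ and $\sqrt{F_1F_2}$ both violate it. A probability measure satisfies \eqref{eq:mass} only if it is a point mass, and this gives the converse of the known metric theorem.

\begin{corr}[Uniqueness]\label{cor:unique}
Let $F$ be a fidelity with $F(\rho,\sigma)=\trace\rho^{1/2}\sigma^{1/2}$ for commuting states. Then $\sqrt{2-2F}$ is a metric if and only if $F=F_p$ for some $1\le p\le2$.
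\end{corr}

\subsection{Two further characterizations}
The theorem of \citet{cencov} singles out the Fisher metric by its behavior under stochastic maps. In the quantum case, contraction under channels allows one Riemannian metric for each symmetric operator monotone function \citep{petz}. For distances, a rule for independent systems reduces this freedom to one parameter. The hypotheses of the next theorem contain no formula and no smoothness.

\begin{theorem}[A \v Cencov theorem for quantum distances]\label{thm:cencov}
Let $d$ be a family of metrics, one on each $\st_n$. Suppose that
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item channels do not increase $d$;
\item $d(\rho\otimes\rho',\sigma\otimes\sigma')$ depends only on the two numbers $d(\rho,\sigma)$ and $d(\rho',\sigma')$;
\item the classical bit $\{\beta_x:0\le x\le1\}$ is isometric to an interval of $\reals$.
\end{enumerate}
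Then $d=c\arccos F_p$ for some $c>0$ and $1\le p\le2$. All these metrics satisfy \textup{(M1)--(M3)}.
\end{theorem}

The other characterization makes no reference to channels. A \emph{trace mean} is a family of symmetric functions $\Phi:\pp_n\times\pp_n\to[0,\infty)$ that is invariant under simultaneous unitary conjugation, additive under direct sums, multiplicative under tensor products, and equal to $\sqrt{ab}$ on scalars $a,b$. The traces of the geometric means mentioned above are examples. Put $d_\Phi^2(A,B):=\trace A+\trace B-2\Phi(A,B)$.

\begin{theorem}[Matrix geometric means]\label{thm:means}
For a trace mean $\Phi$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi=F_p$ for some $1\le p\le2$.
\item $\Phi$ is nondecreasing in each argument, and $d_\Phi^2$ is the square of a metric on $\pp_2$.
\item For all $n$ and all $X,A_1,A_2,A_3\in\pp_n$,
\begin{equation}\label{eq:four}
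 3\sum_{i=1}^3d_\Phi^2(X,A_i)\ \ge\ \sum_{1\le i<j\le3}d_\Phi^2(A_i,A_j).
\end{equation}
\end{enumerate}
\end{theorem}

In complete geodesic spaces, \eqref{eq:four} characterizes nonnegative Alexandrov curvature \citep{lp}. For a trace mean, this one inequality therefore implies the triangle inequality, monotonicity under channels, and the formula \eqref{eq:Fp}.

\medskip\noindent\emph{\textbf{Earlier work.}}
The closest uniqueness theorem we know is that of \citet{regula}: the triangle inequality singles out the trace distance among the quantum extensions of total variation. For the Hellinger distance the triangle inequality is not enough, since the monotone Riemannian metrics supply many extensions. Within the family \eqref{eq:Fp}, the exact metric range is due to \citet{vo}.

One step of our proof, Proposition~\ref{prop:rep}, writes $\log F$ as an integral of the $\alpha$-$z$ quantities of \citet{ad}. The classical model is the theorem of \citet{mpst}, which \citet{haapasalo} developed into a general barycentric decomposition. \citet{vth} showed that the $\alpha$-$z$ divergences govern direct sums of pairs of pure states, and the general problem is the subject of a recent preprint \citep{char}. We claim no priority for Proposition~\ref{prop:rep}, and prove it to keep the paper self-contained. The reduction to blocks on tensor powers adapts the pinching method \citep{hp,hayashi}, and tensor powers were used to characterize Schatten norms by \citet{an}. The contribution of this paper is the determination of the metrics.

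\subsection{Notation and known facts}\label{sec:notation}
We take $A^0$ to be the support projection of $A$, and $\pnorm{\cdot}{1/0}$ to be the operator norm. We use the following results.
\begin{enumerate}[label=(K\arabic*)]
\item For $1\le p\le2$, $\arccos F_p$ is a metric on $\st_n$ and $d_p$ is a metric on $\pp_n$ \citep[Theorems~3.4 and~1.1]{sra}. For all other $p>0$, $d_p$ is not a metric on $\pp_2$ \citep[Theorem~1.3(ii)]{vo}.
\item For $1\le p\le2$ and every probability vector $w$, one has
$\sum_iw_id_p(X,A_i)^2\ge\sum_{i<j}w_iw_jd_p(A_i,A_j)^2$ \citep[Theorem~C.4]{sra}.
\item For $p\ge1$, $F_p$ satisfies (F1) \citep{hiai,ad}. It is nondecreasing in each argument, by the L\"owner--Heinz inequality.
\item If $1\le p\le p'$, then $F_{p'}\le F_p$ and $F_p^{1/p}\le F_{p'}^{1/p'}$ on states.
\end{enumerate}
The first inequality in (K4) is the Araki--Lieb--Thirring inequality \citep{araki}. The second is H\"older's inequality for $\rho^\varepsilon(\rho^{1/2p'}\sigma^{1/2p'})\sigma^\varepsilon$, where $\varepsilon=1/2p-1/2p'$.

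\section{Affinities and the block reduction inequality}\label{sec:block}

Fidelities and trace means can be treated together. Call a family of symmetric functions $\Phi:\pp_n\times\pp_n\to[0,\infty)$ an \emph{affinity} if
\begin{enumerate}[label=(A\arabic*)]
\item $\Phi(A,A)=\trace A$;
\item $\Phi$ is unitarily invariant, and $\Phi(A\oplus J,B\oplus0)=\Phi(A,B)$ for all $J\succeq0$;
\item $\Phi(A\otimes A',B\otimes B')=\Phi(A,B)\Phi(A',B')$.
\end{enumerate}
For a scalar $a$ we have $\Phi(a,1)^2=\Phi(a,a)=a$, so $\Phi(aA,bB)=\sqrt{ab}\,\Phi(A,B)$. By (A2), $\Phi$ is invariant under isometric embeddings. We call $\Phi$ \emph{monotone} if it is nondecreasing in each argument, and \emph{additive} if it is additive under direct sums. We call it \emph{subadditive} if
\[
 \Phi(A+A',B)\le\Phi(A,B)+\Phi(A',B)\qquad\text{whenever }AA'=0.
\]
Diagonalization shows that a trace mean is an additive affinity.

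\begin{lemma}[The affinity of a fidelity]\label{lem:affinity}
Let $F$ be a fidelity. There is $\gamma\in(0,\infty)$ with $F(\beta_x,\beta_1)=x^\gamma$. The formula
\[
 \Phi(a\rho,b\sigma):=\sqrt{ab}\,F(\rho,\sigma)^{1/(2\gamma)},\qquad a,b\ge0,\quad\rho,\sigma\in\st_n,
\]
defines a monotone affinity that does not decrease under channels.
\end{lemma}

\begin{proof}
If channels map each of two pairs to the other, the pairs have the same fidelity. This applies to $(\beta_x\otimes\beta_y,\beta_1\otimes\beta_1)$ and $(\beta_{xy},\beta_1)$. Thus $x\mapsto F(\beta_x,\beta_1)$ is multiplicative. It is at most one, hence nondecreasing, and its value at $1/2$ lies in $(0,1)$. So it equals $x^\gamma$.

Properties (A1), (A3), unitary invariance and the behavior under channels are immediate. For any state $\omega$, the pairs $(x\rho\oplus(1-x)\omega,\sigma\oplus0)$ and $(\beta_x\otimes\rho,\beta_1\otimes\sigma)$ are mapped to each other by replacing the content of the second block. So $\Phi$ takes the value $\sqrt x\,\Phi(\rho,\sigma)$ on the first pair, which gives (A2). Finally, adding the two diagonal blocks is a channel that maps $(A\oplus J,B\oplus0)$ to $(A+J,B)$. This proves monotonicity.
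\end{proof}

For unit vectors $u,v$, the value $\Phi(uu^*,vv^*)$ depends only on $h=|u^*v|$. Call it $\phi(h)$. By (A2) and (A3), $\phi(0)=0$ and $\phi$ is multiplicative. If $\phi\le1$, then $\phi$ is nondecreasing, so either it vanishes on $[0,1)$ or $\phi(h)=h^q$ on $(0,1]$ for some $q\ge0$. If the latter holds with $q>0$, we say that $\Phi$ has \emph{exponent} $q$.

\begin{lemma}[Existence of the exponent]\label{lem:exponent}
Let $\Phi$ be a monotone affinity with $\Phi\le1$ on $\st_2\times\st_2$. Let $\psi$ be continuous and strictly decreasing on $[0,1]$, with $\psi(1)=0$. If $\psi\circ\Phi$ satisfies the triangle inequality on $\st_2$, then $\Phi$ has an exponent.
\end{lemma}

\begin{proof}
If $q=0$, the pure states of $e_1$, $(e_1+e_2)/\sqrt2$ and $e_2$ give $\psi(0)\le2\psi(1)=0$, which is false.

Next choose $0<y<x<1$ with $2\psi(\sqrt y)<\psi(0)$. Since $v^*\beta_x^{-1}v\to1/x$ as $v\to e_1$, we have $\beta_x\succeq y\,vv^*$ for all unit vectors $v$ near $e_1$. For these, monotonicity gives $\Phi(\beta_x,vv^*)\ge\sqrt y$. The triangle inequality through $\beta_x$ gives $\psi(\phi(|e_1^*v|))\le2\psi(\sqrt y)<\psi(0)$. So $\phi$ does not vanish on $[0,1)$.
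\end{proof}

\subsection{Triples}
Fix an affinity $\Phi$ with exponent $q$. We separate the eigenvalues of a pair from the relative position of its supports. A \emph{triple} $T=(A,K,B)$ consists of matrices $A,B\succ0$, possibly of different sizes, and a matrix $K$ for which $AKB$ is defined. Direct sums and tensor products of triples are taken componentwise.

If $K$ is a contraction, a Gram factorization of $\left[\begin{smallmatrix}I&K\\K^*&I\end{smallmatrix}\right]\succeq0$ gives isometries $U,V$ into a common space with $U^*V=K$. Set
\[
 G(T):=\Phi(UAU^*,VBV^*).
\]
The Gram matrix determines $[U\ V]$ up to an isometry, so $G$ is well defined. Every pair of nonzero positive semidefinite matrices arises from a triple. Tensoring with $(1,c,1)$ gives $G(A,cK,B)=c^qG(A,K,B)$ for $0\le c\le1$, and we use this identity to extend $G$ to all $K$. The following rules hold.
\begin{enumerate}[label=(G\arabic*)]
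\item $G(A,K,B)=G(B,K^*,A)=G(WAW^*,WK,B)$ for unitary $W$.
\item $G$ is multiplicative, $G(a,c,b)=\sqrt{ab}\,c^q$ on positive scalars, and $G(T^{\oplus l})=l\,G(T)$. If $\Phi$ is additive, so is $G$.
\item Let $T=\bigl(A_1\oplus A_2,\left[\begin{smallmatrix}K_1\\K_2\end{smallmatrix}\right],B\bigr)$ and $T_i=(A_i,K_i,B)$. Then $G(T)=G(T_1)$ if $K_2=0$. Moreover $G(T)\ge G(T_1)$ if $\Phi$ is monotone, and $G(T)\le G(T_1)+G(T_2)$ if $\Phi$ is subadditive. The same holds for columns.
\end{enumerate}
For (G2), note that $T^{\oplus l}=(I_l,I_l,I_l)\otimes T$. For (G3), scale $K$ to a contraction and write $U=[U_1\ U_2]$. The two summands of $U_1A_1U_1^*+U_2A_2U_2^*$ have orthogonal supports. If $K_2=0$, the second is also orthogonal to $VBV^*$, and (A2) applies.

Let $a_1,\dots,a_k$ and $b_1,\dots,b_l$ be the distinct eigenvalues of $A$ and $B$, and split $K=[K_{ij}]$ along their eigenspaces. Define
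\[
 T^\flat:=\bigoplus_{i=1}^k\bigoplus_{j=1}^l(a_iI,K_{ij},b_jI).
\]

\begin{prop}[Block reduction]\label{prop:block}
Suppose that $\Phi$ is monotone, or that it is additive and subadditive. Then
\begin{equation}\label{eq:block}
 (kl)^{-q/2}\,G(T)\ \le\ G(T^\flat)\ \le\ kl\,G(T).
\end{equation}
\end{prop}

\begin{proof}
Let $Q_j$ be the spectral projections of $B$, let $K_j$ be the corresponding column blocks of $K$, and put $T':=\bigoplus_j(A,K_j,b_jI)$. We first prove
\begin{equation}\label{eq:oneside}
 l^{-q/2}G(T)\le G(T')\le l\,G(T).
\end{equation}
We have $T'=(I_l\otimes A,K',B)$, where the row blocks of $K'$ are $KQ_1,\dots,KQ_l$. Put $\zeta:=e^{2\pi\mathrm i/l}$ and $W:=\sum_j\zeta^jQ_j$. The unitary $l^{-1/2}[\zeta^{mj}]_{m,j=1}^l\otimes I$ commutes with $I_l\otimes A$. It turns $K'$ into the matrix with row blocks $l^{-1/2}KW^m$, $1\le m\le l$. Since $W$ is unitary and commutes with $B$,
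\[
 G(A,l^{-1/2}KW^m,B)=l^{-q/2}G(T)\qquad\text{for every }m.
\]

Suppose that $\Phi$ is monotone. Keeping one of these row blocks gives the lower bound in \eqref{eq:oneside}. The upper bound holds because $T'$ is obtained from $T^{\oplus l}$ by deleting columns.

Suppose that $\Phi$ is additive and subadditive. Summing over the row blocks gives $G(T')\le l^{1-q/2}G(T)$. Splitting the columns of $T$ gives $G(T)\le\sum_jG(A,K_j,b_jI)=G(T')$.

Now apply the same argument to the rows of $T'$. The matrix $I_l\otimes A$ has $k$ distinct eigenvalues, and the resulting triple is $T^\flat$ up to a permutation.
\end{proof}

For $K\ne0$ and $s,t\ge0$, define the continuous function
\begin{equation}\label{eq:hT}
 h_T(s,t):=\log\pnorm{A^sKB^t}{1/(s+t)}.
\end{equation}
The monotone case of the proof used only unitary invariance on both sides, homogeneity in $K$, the rule for $T^{\oplus l}$, and the effect of deleting rows or columns. It therefore applies to $T\mapsto\pnorm{A^sKB^t}{r}^r$ with $r=1/(s+t)$ in place of $q$. This gives
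\[
 -\tfrac12\log(kl)\le h_{T^\flat}(s,t)-h_T(s,t)\le(s+t)\log(kl),
\]
including at $s=t=0$, by continuity.

Call a triple \emph{diagonal} if it has the form $\bigoplus_{i}(a_i,c_i,b_i)$ with positive scalars $a_i,c_i,b_i$. Singular value decompositions of the blocks, followed by deletion of zero rows and columns, make $T^\flat$ diagonal without changing $G$ or $h$. Let $S_n$ be the diagonal triple obtained in this way from $(T^{\otimes n})^\flat$. The matrices $A^{\otimes n}$ and $B^{\otimes n}$ have at most $(n+1)^k$ and $(n+1)^l$ distinct eigenvalues. Hence, under either hypothesis of Proposition~\ref{prop:block},
\begin{equation}\label{eq:limit}
 G(S_n)^{1/n}\longrightarrow G(T),\qquad
 \tfrac1n\,h_{S_n}\longrightarrow h_T\quad\text{uniformly on bounded sets}.
\end{equation}

\begin{corr}[Additive affinities]\label{cor:additive}
An additive affinity with exponent $q$ that is monotone or subadditive equals $F_q$.
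\end{corr}

\begin{proof}
On a diagonal triple $S$, (G2) gives $G(S)=\sum_i\sqrt{a_ib_i}\,c_i^q=\exp\bigl(q\,h_S(1/2q,1/2q)\bigr)$. By \eqref{eq:limit}, $G(T)=\pnorm{A^{1/2q}KB^{1/2q}}{q}^q$ whenever $K\neq0$. For $K=0$ both sides vanish. With $K=U^*V$, the right side is $F_q(UAU^*,VBV^*)$.
\end{proof}

\section{An integral representation}\label{sec:rep}

A fidelity need not be additive, so its values on diagonal triples require an argument. Put $\Sigma:=\{(s,t):s,t\ge0,\ s+t\le1\}$.

\begin{prop}[Representation]\label{prop:rep}
Let $F$ be a fidelity whose affinity has an exponent. There is a nonzero finite positive Borel measure $\mu$ on $\Sigma$ such that, for all states,
\begin{equation}\label{eq:rep}
 \log F(\rho,\sigma)=\int_\Sigma\log\pnorm{\rho^s\sigma^t}{1/(s+t)}\,d\mu(s,t).
\end{equation}
Moreover $\int s\,d\mu=\int t\,d\mu=\gamma$.
\end{prop}

\begin{proof}
Let $\Phi$ be the affinity of Lemma~\ref{lem:affinity}, and let $q$ be its exponent.

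\smallskip\noindent\emph{\textbf{(i) Two operations on diagonal triples.}}
First, $G$ does not decrease when we add a summand or increase one of the numbers $a_i,b_i,c_i$. For summands and for $a_i,b_i$, this is monotonicity. To increase $c_i$ to $c_i'$, append a row of weight $a_i$ whose only nonzero entry is $(c_i'^2-c_i^2)^{1/2}$, in column $i$. Rotate it against row $i$, and delete the resulting zero row. In particular $G>0$ on diagonal triples.

Second, $N$ equal summands $(a,c,b)$ may be \emph{merged} into the single summand $(Na,c,Nb)$ without changing $G$. Indeed, after scaling so that all $c_i\le1$, the underlying pair is $(\bigoplus a_iu_iu_i^*,\bigoplus b_iv_iv_i^*)$. Discarding a maximally mixed state inside one diagonal block is a channel, and so is appending it.

\smallskip\noindent\emph{\textbf{(ii) Comparison.}}
Let $S=\bigoplus_{i=1}^r(a_i,c_i,b_i)$. For a probability vector $\pi$ with Shannon entropy $H(\pi)$, put
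\[
 v_S(\pi):=\Bigl(H(\pi)+\sum_i\pi_i\log a_i,\ \ H(\pi)+\sum_i\pi_i\log b_i,\ \ \sum_i\pi_i\log c_i\Bigr).
\]
On the simplex $\Omega:=\{(x,y,z)\in\reals_+^3:x+y+z=1\}$, define the continuous function $g_S(\omega):=\max_\pi\langle\omega,v_S(\pi)\rangle$. The Gibbs variational formula gives
\begin{equation}\label{eq:gibbs}
 g_S(x,y,z)=(x+y)\log\sum_i\bigl(a_i^xb_i^yc_i^z\bigr)^{1/(x+y)}\qquad(x+y>0).
\end{equation}
Hence $g_{S\otimes S'}=g_S+g_{S'}$. We claim that
\begin{equation}\label{eq:compare}
 g_S\le g_{S'}\text{ on }\Omega\quad\Longrightarrow\quad G(S)\le G(S').
\end{equation}
The components of $v_{S'}$ are concave, so the set $\{v_{S'}(\pi')\}_{\pi'}-\reals_+^3$ is closed and convex. By separation, the hypothesis provides for every $\pi$ some $\pi'$ with $v_S(\pi)\le v_{S'}(\pi')$ coordinatewise.

Merge the summands of $S^{\otimes n}$ whose index sequences have the same empirical distribution $\pi$. This leaves at most $(n+1)^r$ summands $(a,c,b)$. By Stirling's formula they satisfy
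\[
 (\log a,\log b,\log c)=n\,v_S(\pi)+O(\log n),
\]
uniformly in $\pi$. Do the same for $S'^{\otimes n}$. Approximate $\pi'$ by an empirical distribution and use the uniform continuity of $v_{S'}$. We obtain constants $C_n=e^{o(n)}$ such that each merged summand of $S^{\otimes n}$ is coordinatewise at most $C_n$ times some merged summand of $S'^{\otimes n}$. Comparing with $(n+1)^r$ copies of the merged $S'^{\otimes n}$, part (i) and (G2) give
\[
 G(S)^n\le(n+1)^r\,C_n^{1+q}\,G(S')^n.
\]
Taking $n$th roots proves \eqref{eq:compare}.

\smallskip\noindent\emph{\textbf{(iii) The measure.}}
The differences $g_S-g_{S'}$ form an additive subgroup of $C(\Omega)$. By \eqref{eq:compare} and multiplicativity,
\[
 \ell(g_S-g_{S'}):=\log G(S)-\log G(S')
\]
is well defined, additive and order preserving. The triple $(e^c,e^c,e^c)$ shows that the subgroup contains every constant $c$, with $\ell(c)=(1+q)c$. Thus $|\ell(f)|\le(1+q)\|f\|_\infty$. Extend $\ell$ to the rational span of the subgroup, then to the closure of that span, and then to $C(\Omega)$ by the Hahn--Banach theorem. The extension has norm $1+q=\ell(1)$, so it is positive. Hence there is a positive measure $\nu$ of mass $1+q$ with
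\[
 \log G(S)=\int_\Omega g_S\,d\nu\qquad\text{for all diagonal }S.
\]

\smallskip\noindent\emph{\textbf{(iv) Its support.}}
For $0<\varepsilon<1$, let $S_\varepsilon:=(1,1,1)\oplus(1,\varepsilon,1)$. This triple represents the pair $(1\oplus uu^*,1\oplus vv^*)$, where
\[
 u=(\sqrt\varepsilon,\sqrt{1-\varepsilon},0)^{\mathsf T},\qquad v=(\sqrt\varepsilon,0,\sqrt{1-\varepsilon})^{\mathsf T}.
\]
Passing to the diagonal is a channel, so (A1) and (A2) give $G(S_\varepsilon)\le1+\varepsilon$. Therefore $\int\varepsilon^{-1}g_{S_\varepsilon}\,d\nu\le1$. By \eqref{eq:gibbs}, $g_{S_\varepsilon}=(x+y)\log(1+\varepsilon^{z/(x+y)})\ge0$. On the set $\{z<x+y\}$, the quotient $\varepsilon^{-1}g_{S_\varepsilon}$ tends to infinity as $\varepsilon\downarrow0$. By Fatou's lemma this set is $\nu$-null.

On its complement we have $z\ge1/2$, $(s,t):=(x/z,y/z)\in\Sigma$, and $g_S=z\,h_S(s,t)$. Let $\mu$ be the image of $2\gamma z\,d\nu$ in $\Sigma$. Then $2\gamma\log G(S)=\int h_S\,d\mu$ for diagonal $S$. By \eqref{eq:limit}, the same holds for every triple with $K\ne0$. This is \eqref{eq:rep} for states with nonorthogonal supports. For orthogonal supports, both sides are $-\infty$.

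The last assertion follows by evaluating \eqref{eq:rep} at $(\beta_x,\beta_1)$ and at $(\beta_1,\beta_x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Clearly (i) implies (ii). We derive (iii) from (ii) by testing the triangle inequality near a pure qubit state. We then derive (i) from (iii) by an inequality for fractional products of cosines.

\subsection{Three tests on a qubit}

\begin{proof}[\textbf{Proof that (ii) implies (iii), and uniqueness of $\kappa$}]
Lemma~\ref{lem:exponent} applies with $\psi(u)=\sqrt{1-u^{2\gamma}}$, so $F$ has a representation \eqref{eq:rep}. For $0\le\lambda\le1$ and $\sigma\in\st_2$, put $A_\lambda:=\diag(1,\lambda)$ and
\[
 f_\lambda(\sigma):=(1+\lambda)^\gamma F(\beta_{1/(1+\lambda)},\sigma)
 =\exp\int\log\pnorm{A_\lambda^s\sigma^t}{1/(s+t)}\,d\mu .
\]
Since $\sqrt{1-F}\le1$, the triangle inequality gives $F(\rho,\sigma)-F(\rho',\sigma)\le2\sqrt{1-F(\rho,\rho')}$. Also $1-F(\beta_{1/(1+\lambda)},\beta_1)=1-(1+\lambda)^{-\gamma}\le\gamma\lambda$. Hence $f_\lambda(\sigma)\le f_0(\sigma)+C\sqrt\lambda$, where $C$ depends only on $\gamma$. When $f_0(\sigma)>0$, taking logarithms yields
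\begin{equation}\label{eq:test}
 \int\log\frac{\pnorm{A_\lambda^s\sigma^t}{1/(s+t)}}{\pnorm{A_0^s\sigma^t}{1/(s+t)}}\,d\mu
 \ \le\ \frac{C\sqrt\lambda}{f_0(\sigma)},\qquad0<\lambda\le1.
\end{equation}
In each test below the integrand is nonnegative.

\smallskip\noindent\emph{\textbf{The mixed state.}}
For $\sigma=I/2$, the integrand is $(s+t)\log(1+\lambda^{s/(s+t)})$, interpreted as zero at the origin. Divide by $\sqrt\lambda$ and let $\lambda\downarrow0$. Fatou's lemma shows that $\mu\{s<t\}=0$. Since $\int s\,d\mu=\int t\,d\mu$, we conclude that $s=t$ almost everywhere.

\smallskip\noindent\emph{\textbf{A fixed pure state.}}
Let $\sigma=vv^*$ with $v=(\sqrt w,\sqrt{1-w})^{\mathsf T}$ and $0<w<1$. Put $M:=\mu(\Sigma)$. Then $f_0(\sigma)=w^{M/2}$, and \eqref{eq:test} reads
\begin{equation}\label{eq:puretest}
 \frac12\int\log\Bigl(1+\frac{1-w}{w}\,\lambda^{2s}\Bigr)\,d\mu\ \le\ C\sqrt\lambda\;w^{-M/2}.
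\end{equation}
With $w=1/2$, Fatou's lemma gives $\mu\{2s<1/2\}=0$. So $\mu$ is carried by the points $s=t=1/2p$ with $1\le p\le2$. Regard $\mu$ as a measure in the variable $p$ and put $d\kappa:=d\mu/p$. Then \eqref{eq:rep} says that $F=F_\kappa$, and $M=\int p\,d\kappa$.

\smallskip\noindent\emph{\textbf{A moving pure state.}}
Fix $0<p_0<\max\supp\kappa$. Take $w=\lambda^{1/p_0}$, with $\lambda$ so small that $w\le1/2$. For $p>p_0$ we have $\lambda^{2s}=\lambda^{1/p}\ge w$. Hence \eqref{eq:puretest} gives
\[
 0<\tfrac12\log\tfrac32\cdot\mu\{p>p_0\}\le C\,\lambda^{(1-M/p_0)/2}.
\]
Letting $\lambda\downarrow0$ forces $M\ge p_0$. This proves \eqref{eq:mass}.

\smallskip
For any $F_\kappa$, the left side of \eqref{eq:puretest} equals $\log(f_\lambda(\sigma)/f_0(\sigma))$, so it is determined by the fidelity. Divide it by $(1-w)/w$ and let $w\uparrow1$. The limit is $\frac12\int p\,\lambda^{1/p}\,d\kappa(p)$. By uniqueness of the Laplace transform, these numbers determine $\kappa$.
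\end{proof}

\subsection{Fractional products of cosines}

Suppose that $\kappa$ consists of finitely many atoms, each of mass at least one. Then the triangle inequality for $\arccos F_\kappa$ follows from (K1), the Schur product theorem, and the theorem of \citet{fh} on Hadamard powers of $3\times3$ matrices. That argument fails for smaller atoms and for diffuse measures. The next lemma replaces it.

\begin{lemma}[Fractional products]\label{lem:product}
Let $\kappa$ be a nonzero finite positive measure. Let $(\vartheta_p)$ be a measurable family of metrics on a set, with values in $[0,\pi/2]$. Define $\vartheta$, with values in $[0,\pi/2]$, by
\[
 \log\cos\vartheta=\int\log\cos\vartheta_p\,d\kappa(p).
\]
If $\vartheta\ge\vartheta_p$ for every $p$, then $\vartheta$ is a metric.
\end{lemma}

\begin{proof}
Only the triangle inequality needs proof. Take three distinct points $\rho,\tau,\sigma$, and put $a:=\vartheta(\rho,\tau)>0$ and $b:=\vartheta(\tau,\sigma)>0$. We may assume that $a+b<\pi/2$. Let $a_p\le a$ and $b_p\le b$ be the corresponding values of $\vartheta_p$. Put
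\[
 x:=\tan a,\quad y:=\tan b,\quad x_p:=\tan a_p,\quad y_p:=\tan b_p .
\]
Then $xy<1$, $x_p\le x$ and $y_p\le y$. By the definition of $\vartheta$ and concavity of $u\mapsto\log(1+u)$,
\[
 \log(1+x^2)=\int\log(1+x_p^2)\,d\kappa\ \ge\ \frac{\log(1+x^2)}{x^2}\int x_p^2\,d\kappa .
\]
Thus $\int x_p^2\,d\kappa\le x^2$, and likewise $\int y_p^2\,d\kappa\le y^2$. The Cauchy--Schwarz inequality gives $\int x_py_p\,d\kappa\le xy$. By concavity of $u\mapsto\log(1-u)$, and because $\log(1-xy)<0$,
\begin{equation}\label{eq:cross}
 \int\log(1-x_py_p)\,d\kappa\ \ge\ \frac{\log(1-xy)}{xy}\int x_py_p\,d\kappa\ \ge\ \log(1-xy).
\end{equation}
The triangle inequality for $\vartheta_p$ gives
\[
 \cos\vartheta_p(\rho,\sigma)\ge\cos(a_p+b_p)=\cos a_p\cos b_p\,(1-x_py_p).
\]
Take logarithms, integrate, and use \eqref{eq:cross}. We obtain
\[
 \cos\vartheta(\rho,\sigma)\ge\cos a\cos b\,(1-xy)=\cos(a+b).\qedhere
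\]
\end{proof}

\begin{proof}[\textbf{Proof that (iii) implies (i)}]
Put $p_*:=\max\supp\kappa$. Recall that $\log F_p\le0$ on states. By (K4) and \eqref{eq:mass},
\[
 \log F_\kappa=\int p\,\log F_p^{1/p}\,d\kappa
 \ \le\ \Bigl(\int p\,d\kappa\Bigr)\log F_{p_*}^{1/p_*}
 \ \le\ \log F_{p_*}.
\]
By (K4) again, $F_\kappa\le F_p$ for every $p\in\supp\kappa$. By (K1), Lemma~\ref{lem:product} applies to $\vartheta_p:=\arccos F_p$, $p\in\supp\kappa$. So $\vartheta:=\arccos F_\kappa$ is a metric. The function $\sqrt{1-F_\kappa}=\sqrt2\sin(\vartheta/2)$ is an increasing concave function of $\vartheta$ that vanishes at zero, so it is a metric too.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:unique}}]
If $\sqrt{2-2F}$ is a metric, then $F=F_\kappa$ with \eqref{eq:mass}. Since $F_\kappa(\beta_x,\beta_1)=x^{\kappa([1,2])/2}$, the measure $\kappa$ has mass one. Its mean is at least the maximum of its support, so it is a point mass. The converse is (K1).
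\end{proof}

\begin{rmk}[The sine distance]
Let $F$ be a fidelity with the classical values required in Corollary~\ref{cor:unique}, and apply Theorem~\ref{thm:main} to $F^2$. Every measure of mass two on $[1,2]$ satisfies \eqref{eq:mass}. Hence $\sqrt{1-F^2}$ is a metric if and only if $F=F_\kappa$ for a probability measure $\kappa$ on $[1,2]$.
\end{rmk}

\section{The \v Cencov theorem}\label{sec:cencov}

We first use the bit to turn the unspecified rule in (M2) into multiplication. We then show that the resulting scale is the angle.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cencov}}]
The metrics $c\arccos F_p$ satisfy (M1) and (M2) because $F_p$ is a fidelity. They satisfy (M3) because $F_p(\beta_{\cos^2\eta},\beta_{\cos^2\eta'})=\cos(\eta-\eta')$ for $\eta,\eta'\in[0,\pi/2]$. Conversely, let $d$ satisfy the three axioms.

\smallskip\noindent\emph{\textbf{(i) The fidelity.}}
Every pair of states is the image of $(\beta_1,\beta_0)$ under a channel, so $d\le L:=d(\beta_1,\beta_0)$. The interval in (M3) is therefore closed of length $L$, and its endpoints correspond to $\beta_1$ and $\beta_0$. Thus $\theta(\eta):=d(\beta_1,\beta_{\cos^2\eta})$ is a bijection from $[0,\pi/2]$ to $[0,L]$, and
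\begin{equation}\label{eq:bit}
 d(\beta_{\cos^2\eta},\beta_{\cos^2\eta'})=|\theta(\eta)-\theta(\eta')|.
\end{equation}
Mixing with $\beta_1$ is a channel, so $\theta$ is increasing. It is therefore a homeomorphism. Define $F:=\cos\theta^{-1}(d)$. This function is symmetric, satisfies (F1) and (F3), and has $F(\beta_1,\beta_x)=\sqrt x$.

Suppose that $F(\rho,\sigma)=\sqrt x$ and $F(\rho',\sigma')=\sqrt y$. Then (M2) and (M1) give
\[
 d(\rho\otimes\rho',\sigma\otimes\sigma')=d(\beta_1\otimes\beta_1,\beta_x\otimes\beta_y)=d(\beta_1,\beta_{xy}).
\]
So $F$ is a fidelity with $\gamma=1/2$. Lemma~\ref{lem:exponent} applies with $\psi=\theta\circ\arccos$, and $F$ has a representation \eqref{eq:rep}.

\smallskip\noindent\emph{\textbf{(ii) The scale.}}
For $x,y\in(0,1)$, write $\alpha:=s/(s+t)$. Then \eqref{eq:rep} reads
\[
 \log F(\beta_x,\beta_y)=\int(s+t)\log\bigl(x^\alpha y^{1-\alpha}+(1-x)^\alpha(1-y)^{1-\alpha}\bigr)\,d\mu,
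\]
with integrand zero at the origin. Fix $\eta\in(0,\pi/2)$, and take $x=\cos^2\eta$ and $y=\cos^2(\eta+\delta)$. The expression inside the logarithm is $1-2\alpha(1-\alpha)\delta^2+o(\delta^2)$, uniformly in $\alpha\in[0,1]$. Hence, as $\delta\downarrow0$,
\[
 u_\eta(\delta):=\arccos F(\beta_x,\beta_y)=b\,\delta+o(\delta),\qquad
 b^2:=4\int\frac{st}{s+t}\,d\mu .
\]
The constant $b$ does not depend on $\eta$. It is positive: otherwise $st=0$ almost everywhere, and $F(\beta_x,\beta_y)=1$ for all $x,y\in(0,1)$. By \eqref{eq:bit},
\begin{equation}\label{eq:increment}
 \theta(\eta+\delta)-\theta(\eta)=\theta\bigl(u_\eta(\delta)\bigr).
\end{equation}

The monotone function $\theta$ is differentiable at some $\eta_0\in(0,\pi/2)$. Since $u_{\eta_0}$ is continuous, \eqref{eq:increment} shows that $\theta(u)/u\to\theta'(\eta_0)/b$ as $u\downarrow0$. Using \eqref{eq:increment} again, $\theta$ has right derivative $\theta'(\eta_0)$ at every point of $(0,\pi/2)$. A continuous function with constant right derivative is affine. Therefore $d=(2L/\pi)\arccos F$.

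\smallskip\noindent\emph{\textbf{(iii) Conclusion.}}
Now $\arccos F$ is a metric, and hence so is $\sqrt{1-F}$. Theorem~\ref{thm:main} gives $F=F_\kappa$ with \eqref{eq:mass}. Since $F(\beta_1,\beta_x)=\sqrt x$, the measure $\kappa$ has mass one. So it is a point mass.
\end{proof}

\begin{rmk}[Independence of the axioms]
None of the three axioms can be omitted. The angle
$\arccos\bigl(\trace\rho\sigma/(\pnorm{\rho}{2}\pnorm{\sigma}{2})\bigr)$ satisfies (M2) and (M3). The trace distance satisfies (M1) and (M3). The metric $\arccos(F_1F_2)$ satisfies (M1) and (M2). None of these is a multiple of any $\arccos F_p$.
\end{rmk}

\section{Matrix geometric means}\label{sec:means}

The four-point inequality supplies the second hypothesis of Proposition~\ref{prop:block}, and so takes the place of monotonicity.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:means}}]
Statement (i) implies (ii) by (K1) and (K3). It implies (iii) by (K2) with weights $w_i=1/3$.

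Assume (ii). Lemma~\ref{lem:exponent}, with $\psi(u)=\sqrt{2-2u}$, shows that $\Phi$ has an exponent $q$. Corollary~\ref{cor:additive} gives $\Phi=F_q$, and (K1) gives $1\le q\le2$.

Assume (iii). Expand \eqref{eq:four}, and replace $X$ by $X/9$ and $A_i$ by $c_i^2A_i$. By homogeneity, for all $c_1,c_2,c_3\ge0$,
\begin{equation}\label{eq:quadratic}
 \trace X-2\sum_{i=1}^3c_i\,\Phi(X,A_i)+\sum_{i,j=1}^3c_ic_j\,\Phi(A_i,A_j)\ \ge\ 0.
\end{equation}
The choice $(c_1,c_2,c_3)=(1,0,0)$ shows that $\Phi\le1$ on states.

Next let $A_1A_2=0$, and take $X=A_1+A_2$, $A_3=B$ and $(c_1,c_2,c_3)=(1,1,\varepsilon)$. For $i=1,2$ we have $\Phi(X,A_i)=\trace A_i$, and $\Phi(A_1,A_2)=0$. So the terms without $\varepsilon$ cancel, and \eqref{eq:quadratic} becomes
\[
 2\varepsilon\bigl(\Phi(A_1,B)+\Phi(A_2,B)-\Phi(A_1+A_2,B)\bigr)+\varepsilon^2\trace B\ \ge\ 0.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ shows that $\Phi$ is subadditive.

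It remains to locate the exponent. Let $v:=(e_1+e_2)/\sqrt2$ and $c:=\phi(2^{-1/2})$. Subadditivity gives $1=\Phi(I_2,vv^*)\le2c$. Now apply \eqref{eq:quadratic} with $X=vv^*$, $A_1=e_1e_1^*$, $A_2=e_2e_2^*$ and $(c_1,c_2,c_3)=(c,c,0)$. This gives $1-2c^2\ge0$. Hence $1/2\le c\le2^{-1/2}$, so $\Phi$ has an exponent $q\in[1,2]$. By Corollary~\ref{cor:additive}, $\Phi=F_q$.
\end{proof}

\begin{rmk}[What remains open]
We do not know whether monotonicity can be removed from Theorem~\ref{thm:means}\textup{(ii)} if the triangle inequality is assumed in every dimension. By the theorem, this is the same as asking whether the triangle inequality for a trace mean implies \eqref{eq:four}.
\end{rmk}

\section*{AI usage}
This paper, including its proofs, was written by an AI system. The proofs have not been checked by a proof assistant.

\end{document}
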